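\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,textwidth=162mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\title[Maximum gaps below the totient bound]{Maximum gaps of cyclotomic polynomials\\ below the totient bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let \(m\) be odd, squarefree and composite, and let \(p\nmid m\) be prime.
The maximum gap of \(\Phi_{mp}\) is known to equal \(\varphi(m)\) for
\(p>m\) and to be smaller for \(p<m\). We find its exact value for every
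ternary cyclotomic polynomial. For any number of prime factors, we show
that it equals \(\varphi(m)-(m-p)\) when \(p\) lies in an explicit interval
below \(m\), and we locate all maximum gaps there. In particular, the sharp
uniform bound for \(p<m\) is \(\varphi(m)-2\), attained only at \(p=m-2\).
\end{abstract}
\maketitle

\section{Introduction}
Let \(\Phi_n\) denote the \(n\)th cyclotomic polynomial. The support
\(\supp F\) of a polynomial \(F\) is the set of exponents that occur in it.
Two neighbouring elements \(a<b\) of the support form a \emph{gap}
\((a,b)\) of length \(b-a\), and \(g(F)\) is the largest such length.
The study of \(g(\Phi_n)\) reduces to odd squarefree \(n\)
\cite[\S2]{HLLP}.

The case of two primes \(q<p\) is well understood. Hong, Lee, Lee and Park
\cite{HLLP} found that \(g(\Phi_{qp})=q-1\), Cafure and Cesaratto \cite{CC}
obtained the second largest length, and Bachman \cite{Ba} described all
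lengths. Now let \(m\) be odd, squarefree and composite, and let
\(p\nmid m\) be prime. Al-Kateeb, Ambrosino, Hong and Lee
\cite[Theorem~1]{AAHL} showed that \(g(\Phi_{mp})=\varphi(m)\) for \(p>m\).
Zheng \cite[Theorem~1.1]{Zh} located the maximum gaps in that range and
proved that
\begin{equation}\label{eq:zheng}
   g(\Phi_{mp})<\varphi(m)\qquad\text{for }p<m.
\end{equation}
For \(p<m\), Ambrosino, Hong and Lee \cite{AHL} gave several lower bounds,
and Zhang settled the case \(m=15\) (see \cite[\S1]{Zh}).
Our first result replaces \eqref{eq:zheng} by an exact formula whenever
\(mp\) is a product of three odd primes.

\begin{theorem}\label{thm:ternary}
For all odd primes \(q<r<p\),
\[
  g(\Phi_{qrp})=\max\bigl\{\,r-q+1,\quad \min(p,qr)-q-r+1,\quad
                              qr-q-r-p+1\,\bigr\}.
\]
\end{theorem}

The three terms are the lower bounds \(\alpha^+\), \(\beta^+\) and
\(\gamma^+\) of \cite{AHL}. The computations reported there found the lower
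bounds of that paper to be exact for all ternary \(n<15013\). What is new is
the upper bound for \(p<qr\).

\smallskip\noindent\textit{Example.}
Each term can be the largest. The first gives \(g(\Phi_{105})=3\), the
second \(g(\Phi_{195})=6\), and the third \(g(\Phi_{385})=13\).

\smallskip
For a general cofactor \(m=q_1\cdots q_\omega\), with odd primes
\(q_1<\dots<q_\omega\) and \(\omega\ge2\), put
\[
  d=\varphi(m),\qquad \psi=m-d,\qquad
  \delta=\sum_{j=1}^{\omega}\sqrt{2/q_j},
\]
\[
  E=\Bigl\lfloor\max\Bigl\{\frac{q_\omega-1}{2},\
       \frac{d}{(4\omega)^{\omega}},\
       \Bigl(\frac12-\delta\Bigr)m\Bigr\}\Bigr\rfloor .
\]
The polynomial \(\Phi_{mp}\) is reciprocal of degree \(D=d(p-1)\), so every
gap \((a,b)\) has a \emph{mirror image} \((D-b,D-a)\).

\begin{theorem}\label{thm:general}
Let \(m\) be odd, squarefree and composite, let \(p<m\) be a prime with
\(p\nmid m\), and put \(\rho=\min(p,m-p)\).

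\smallskip\noindent\textbf{\textup{(i)}}
We have \(g(\Phi_{mp})\le d-\min(\rho,E)\).

\smallskip\noindent\textbf{\textup{(ii)}}
Suppose \(\rho<E\). The gaps of length \(d-\rho\) are those in the table and
their mirror images, and all of these are distinct.
\[
\begin{array}{c|c|c}
   & \omega\text{ odd} & \omega\text{ even}\\ \hline
 p>m/2 & (\psi,p) & (jm+\psi,\,jm+p),\quad 0\le j\le (q_1-1)p/m\\
 p<m/2 & \text{none} & (jm-d+p,\,jm),\quad 1\le j\le q_1p/m
\end{array}
\]
In particular \(g(\Phi_{mp})=d-(m-p)\) for \(m-E<p<m\).

\smallskip\noindent\textbf{\textup{(iii)}}
Suppose \(\delta\le1/2\) and \(p>\psi\). Put \(G=p-\psi\) for odd
\(\omega\), and \(G=d-\rho\) for even \(\omega\). Then
\(G\le g(\Phi_{mp})\le G+\delta m\).
\end{theorem}

For fixed \(\omega\), the number \(E\) is at least a positive constant times
\(m\), and \(E\sim m/2\) as \(q_1\to\infty\). Since \(\omega\) is normally
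of size \(\log\log m\), we also have \(E=m^{1-o(1)}\) for almost all \(m\).

\smallskip\noindent\textit{Example.}
For \(m=105\) and \(p=103\) we have \(d=48\), \(\rho=2\) and \(E=3\).
The maximum gaps are \((57,103)\) and \((4793,4839)\), of length \(46\).

\begin{corollary}\label{cor:two}
Under the hypotheses of Theorem~\ref{thm:general},
\(g(\Phi_{mp})\le\varphi(m)-2\), with equality if and only if \(p=m-2\).
\end{corollary}
\begin{proof}
We always have \(\rho\ge2\). If \(m\ne15\), then \(E\ge3\), so by part~(i)
only \(\rho=2\) needs attention. Part~(ii) lists a gap for \(p=m-2\) and
none for \(p=2\). For \(m=15\) we have \(g(\Phi_{30})=2\), and
Theorem~\ref{thm:ternary} gives \(3,4,6\) for \(p=7,11,13\).
\end{proof}

For \(\omega\ge3\) we do not determine the exact maximum outside the cases
given by part~(ii). For \(\omega=2\) we count the maximum gaps only in those
cases.

Both proofs start from Zheng's truncation of the identity
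\(\Phi_m(x)\Phi_{mp}(x)=\Phi_m(x^p)\) \cite[\S2]{Zh}, which has a binary
precursor due to Kaplan \cite[\S2.1]{CCLMS}. It turns a long gap into a
vanishing sum of \(m\)th roots of unity supported on two arithmetic
progressions. Sections~\ref{sec:trunc} and~\ref{sec:general} show that such
a sum is trivial when one progression is short, and deduce
Theorem~\ref{thm:general}. Sections~\ref{sec:two} and~\ref{sec:grid} reach
the whole range for \(m=qr\) by using the explicit shape of \(\Phi_{qr}\).

\section{Truncation and vanishing sums on two progressions}\label{sec:trunc}
Keep the hypotheses of Theorem~\ref{thm:general}. Put \(F=\Phi_{mp}\) and
\(U=(1-x^m)/\Phi_m\), so that \(\deg U=\psi\) and \(U(0)=1\). Let \(P_i\) be
the sum of the terms of \(\Phi_m\) of degree at most \(i\), and let
\(R=\Q[x]/(x^m-1)\). The letter \(\zeta\) denotes a primitive \(m\)th root
of unity. The first lemma is the argument of \cite[Proposition~2.1]{Zh},
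applied to a gap of any length.

\begin{lemma}\label{lem:trunc}
Let \((a,b)\) be a gap of \(F\) of length \(d-e\), and call
\(i=\lfloor(b-1)/p\rfloor\) its index. Then \(e\ge0\), and there is
\(f\in\Z[x]\) of degree \(e\) such that
\begin{equation}\label{eq:rel}
   P_i(\zeta^p)+\zeta^bf(\zeta)=0\qquad\text{for every }\zeta.
\end{equation}
Either the gap or its mirror image has index less than \(d/2\).
\end{lemma}
\begin{proof}
Let \(A\) be the part of \(F\) below degree \(b\). From
\(\Phi_mF=\Phi_m(x^p)\) we get \(\Phi_mA=P_i(x^p)+x^bf\) for some
\(f\in\Z[x]\), whence \eqref{eq:rel}. As \(b\le D\), we have \(i<d\), so
\(P_i(\zeta^p)\ne0\) and \(f\ne0\). Comparing degrees gives
\(\deg f=a+d-b=e\). The mirror image ends at \(D-a=dp-(b+e)\), so its index
is \(d-1-\lfloor(b+e)/p\rfloor\le d-1-i\).
\end{proof}

The product \(\Phi_m(T)=\prod_{s\mid m}(1-T^s)^{\mu(m/s)}\) gives
\begin{equation}\label{eq:start}
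 \Phi_m(T)\equiv
 \begin{cases}
   1+T+\dots+T^{q_1-1}\pmod{T^{q_1}}, & \omega\text{ odd},\\
   1-T+T^{q_1}-T^{q_1+1}\pmod{T^{q_1+2}}, & \omega\text{ even}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:initial}
If \(p>\psi\), then \((\psi,p)\) is a gap of \(F\). Every other gap
\((a,b)\) of index \(0\) has \(b\le\psi\). If \(\omega\) is even, each pair
of positive length in the last column of the table in
Theorem~\ref{thm:general} is a gap, whether or not \(\rho<E\).
\end{lemma}
\begin{proof}
We have \(F=U(x)\Phi_m(x^p)/(1-x^m)\). Thus
\(F\equiv U\pm x^p\pmod{x^{p+1}}\), which gives the first two claims. For
even \(\omega\), below degree \(q_1p\) the polynomial \(F\) is a sum of
copies of \(\pm U\) starting at \(0<p<m<m+p<\cdots\). Whenever two
successive starting points are more than \(\psi\) apart, a gap runs from the
end of one copy to the start of the next. The listed pairs are of this form.
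Their right endpoints are less than \(q_1p\), since \(m\) divides neither
\((q_1-1)p\) nor \(q_1p\).
\end{proof}

For each prime \(q\mid m\), Minkowski's theorem gives a nonzero pair of
integers \((c_q,c_q')\) with
\[
   c_q\equiv pc_q'\pmod q,\qquad |c_q|+|c_q'|\le\sqrt{2q}<q.
\]
Neither entry is divisible by \(q\), and we take \(c_q'>0\). In \(R\) put
\[
   \Delta_q=1-x^{c_qm/q}=1-(x^p)^{c_q'm/q}.
\]
The product of all the \(\Delta_q\) vanishes at every nonprimitive \(m\)th
root of unity. It therefore annihilates every element of \(R\) that vanishes
at the primitive ones.

The use of a product set of zeros in the next proof is modelled on the
bounds of Roos \cite{Ro} and of van Lint and Wilson \cite{LW} for cyclic
codes. The passage to the squared modulus comes from \cite[Lemma~2.2]{Zh}.

\begin{proposition}\label{prop:indep}
Let \(P,f\in\Q[x]\) satisfy \(\deg P<d/2\) and \(\deg f=e<E\). If
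\(V=P(x^p)+x^bf(x)\) vanishes at the primitive \(m\)th roots of unity, then
\(V=0\) in \(R\).
\end{proposition}
\begin{proof}
Put \(K=\{b,\dots,b+e\}\) and \(J=\{0,\dots,d/2-1\}\). Modulo \(m\), the
support of \(V\) lies in \(K\cup pJ\).

\smallskip\noindent\textit{(a) Suppose \(e+1\le(1/2-\delta)m\).}
If \(V\ne0\), choose a maximal set \(S\) of prime factors of \(m\) for which
\(W=V\prod_{q\in S}\Delta_q\ne0\). Some prime \(q_0\mid m\) lies outside
\(S\), and \(\Delta_{q_0}W=0\). Hence the support of \(W\) contains a coset
of the subgroup of order \(q_0\) in \(\Z/m\Z\). This support lies in
\(K'\cup pJ'\) for intervals \(K',J'\) with
\[
   |K'|+|J'|\le(1-\delta)m+m\sum_{q\in S}\sqrt{2/q}
            \le m\bigl(1-\sqrt{2/q_0}\bigr).
\]
An interval of \(N\) integers meets a coset in fewer than \(Nq_0/m+1\)
points, and multiplication by \(p\) permutes the cosets. So
\(q_0<q_0-\sqrt{2q_0}+2\), which is false.

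\smallskip\noindent\textit{(b) Suppose \(e+1\le(q_\omega-1)/2\) or
\(e+1\le d/(4\omega)^\omega\).}
Then there are a divisor \(s>1\) of \(m\) and integers \(1\le t_q<q-1\),
indexed by the primes \(q\mid s\), with
\begin{equation}\label{eq:tq}
   \prod_{q\mid s}t_q\ge e+1,\qquad
   \prod_{q\mid s}\Bigl(1-\frac{t_q}{q-1}\Bigr)\ge\frac12 .
\end{equation}
In the first case take \(s=q_\omega\) and \(t_s=(s-1)/2\). In the second take
\(t_q=\lfloor(q-1)/(2\omega)\rfloor\), keep the primes with \(t_q\ge1\), and
use \(\max(1,\lfloor z\rfloor)\ge z/2\).

Put \(M=m/s\). For each \(q\mid s\) choose a set \(A_q\) of \(t_q+1\) of the
\(q\)th roots of unity, and let \(A\) be the set of products with one factor
from each \(A_q\). The number of \(m\)th roots of unity \(\beta\) such that
\(\alpha\beta\) is primitive for all \(\alpha\in A\) is
\(\varphi(M)\prod_{q\mid s}(q-1-t_q)\ge d/2\).

Write \(P=\sum_j\pi_jx^j\). Suppose that complex weights \(w_\alpha\) are
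such that \(\widehat w(k)=\sum_{\alpha\in A}w_\alpha\alpha^k\) vanishes for
all \(k\in K\). For each of the above \(\beta\),
\[
   0=\sum_{\alpha\in A}w_\alpha V(\alpha\beta)
    =\sum_{j\in J}\pi_j\widehat w(pj)(\beta^p)^j .
\]
A nonzero polynomial of degree less than \(d/2\) cannot have this many
roots, so \(\pi_j\widehat w(pj)=0\) for all \(j\). Fix \(j\) with
\(\pi_j\ne0\). By linear duality, \(\alpha^{pj-b}\) agrees on \(A\) with a
polynomial in \(\alpha\) of degree at most \(e\). Exchanging one element of
one \(A_q\) preserves at least \(e+1\) points of \(A\), by \eqref{eq:tq}, and
so leaves this polynomial unchanged. The agreement therefore holds on all
\(s\)th roots of unity. By independence of characters, \(pj\) is congruent
modulo \(s\) to an element of \(K\).

The degree of \(\zeta\) over \(\Q(\zeta^s)\) is \(\varphi(s)\ge e+1\). Hence,
for each \(k\in K\), the terms of \(V(\zeta)\) with exponent congruent to
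\(k\) modulo \(s\) have sum zero. This relation reads
\[
   \zeta^{pj_0}B(\xi)+c\,\zeta^k=0,\qquad \xi=\zeta^{ps},
\]
with \(c\in\Q\), \(B\in\Q[T]\) and \(2\deg B<d/s\le\varphi(M)\). Suppose
\(B\ne0\). The polynomial \(T^{\deg B}\bigl(B(T)B(1/T)-c^2\bigr)\) has degree
less than \(\varphi(M)\) and vanishes at the primitive \(M\)th root \(\xi\).
It is therefore zero, and \(B\) is a monomial. Thus the relation has at most
two terms. As \(m\) is odd, distinct \(m\)th roots of unity have irrational
ratio, so these terms already cancel in \(R\).
\end{proof}

\section{The extremal gaps for a general cofactor}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take a gap \((a,b)\) with \(e,i,f\) as in Lemma~\ref{lem:trunc}, and put
\(K=\{b,\dots,b+e\}\). Passing to the mirror image if necessary, assume
\(i<d/2\).

\smallskip\noindent\textit{(i)}
Suppose \(e<E\). By Proposition~\ref{prop:indep}, \(P_i(x^p)=-x^bf\) in
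\(R\). If \(i=0\), this forces \(b+e=m\), that is, \(a=\psi\). The gap is then
\((\psi,p)\) by Lemma~\ref{lem:initial}, and \(e=m-p\ge\rho\). If \(i\ge1\),
then \(0\) and \(p\) both lie in \(K\) modulo \(m\), so again \(e\ge\rho\).

\smallskip\noindent\textit{(ii)}
Suppose \(e=\rho<E\). The case \(i=0\) gives only \((\psi,p)\) with
\(p>m/2\), so let \(i\ge1\). Modulo \(m\), the set \(K\) is the shorter arc
joining \(0\) and \(p\). Thus \(b\equiv p\) if \(p>m/2\), and \(b\equiv0\) if
\(p<m/2\). This arc contains \(jp\) for every \(j\in\supp P_i\), and its only
pair of the form \((k,k+p)\) is \((0,p)\).

For odd \(\omega\), \eqref{eq:start} therefore excludes \(i\ge2\), while
\(i=1\) means \(p<b\le2p\), contrary to the congruence for \(b\). For even
\(\omega\), \eqref{eq:start} excludes \(i>q_1\). If \(i=q_1\), then the
nonzero residue \(q_1p\) lies both in \(K\) and in \([b-p,b)\), although these
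sets share at most the residue \(0\). Hence \(b\le q_1p\), and the gap is in
the table.

Conversely, \(E\le d\) because \(d\ge(1-\delta)m\). The listed pairs thus
have positive length \(d-\rho\), and they are gaps by
Lemma~\ref{lem:initial}. Their right endpoints lie in a single class modulo
\(m\). Taking mirror images moves that class by \((d-1)p\not\equiv0\), which
proves distinctness.

\smallskip\noindent\textit{(iii)}
Since \(p>\psi\ge m/q_1\), Lemma~\ref{lem:initial} gives the lower bound. It
also gives the upper bound when \(i=0\), because \(\psi\le\delta m\).
Let \(i\ge1\). By \eqref{eq:rel},
\(P_i(x^p)\prod_q\Delta_q=-x^bf\prod_q\Delta_q\) in \(R\). The right side is
supported on an interval \(K'\supseteq K\) of at most \(e+1+\delta m\)
integers. The left side is the value at \(T=x^p\) of
\(P_i(T)\prod_q(1-T^{c_q'm/q})\), which has degree less than \(m\) and agrees
with \(P_i\) below degree \(q_1\). Hence
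\begin{equation}\label{eq:near}
   jp\in K'\pmod m\qquad\text{for }j\in\supp P_i,\ j<q_1 .
\end{equation}
For even \(\omega\), the values \(j=0,1\) give \(\rho\le e+\delta m\), as
required.

For odd \(\omega\), let \(\Omega\) be the interval of integers above
\(K'-m\) and below \(K'\). It lies in \((a-\psi,b)\), hence in
\((-p,(i+1)p)\). Suppose \(|\Omega|\ge p\). If \(i<q_1\), then \(\Omega\)
contains some \(jp\) with \(0\le j\le i\). If \(i\ge q_1\), it contains
modulo \(m\) some \(jp\) with \(0\le j<q_1\), because \(q_1p>m\). Both
conclusions contradict \eqref{eq:start} and \eqref{eq:near}. So
\(m-e-1-\delta m\le p-1\), which says \(d-e\le G+\delta m\).
\end{proof}

\section{Cofactors with two prime factors}\label{sec:two}
From now on \(m=qr\) with odd primes \(q<r\). Then \(\psi=q+r-1\) and
\[
   U=(1+x+\dots+x^{q-1})(1-x^r).
\]
Call a function on \(\Z/m\Z\) \emph{split} if it has the form
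\(\alpha+\beta\), where \(\alpha\) has period \(q\) and \(\beta\) has period
\(r\). By Fourier inversion, an element of \(R\) vanishes at the primitive
\(m\)th roots exactly when its coefficients form a split function.

\begin{proposition}\label{prop:split}
Let \(1\le i\le d-2\), and let \(h\) be the coefficient function of \(P_i\)
on \(\Z/m\Z\). Let \(I\subset\Z/m\Z\) be such that \(pI\) is an interval of
at most \(\min(\rho,m-2r)\) residues. Then no split function agrees with
\(h\) outside \(I\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
For \(p>m\) the maximum in the statement is \(d\), and
\cite[Theorem~1]{AAHL} applies. For \(p<m\) it is \(\max(r-q+1,d-\rho)\).
The gap \((q-1,r)\) of \(U\) is a gap of \(F\) since \(p>r\). As \(qp>m\),
Lemma~\ref{lem:initial} supplies gaps of lengths \(p-\psi\) and \(d-p\)
whenever these are positive. This proves the lower bound.

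Suppose that a longer gap exists, and take it with index \(i<d/2\). Then
\(e+1\le\min(\rho,m-2r)\). By \eqref{eq:rel}, the coefficient of \(x^{pj}\) in
\(P_i(x^p)+x^bf\in R\) is a split function of \(j\). It equals \(h(j)\)
unless \(pj\in\{b,\dots,b+e\}\) modulo \(m\). Proposition~\ref{prop:split}
gives \(i=0\). By Lemma~\ref{lem:initial}, the gap is either \((\psi,p)\) or
lies within a gap of \(U\). Its length is then at most
\(\max(p-\psi,r-q+1)\), a contradiction.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:split}. Suppose that
\(v=\alpha+\beta\) agrees with \(h\) outside \(I\). Call the points of \(I\)
\emph{hidden} and the others \emph{visible}. Call the classes modulo \(q\)
\emph{rows} and the classes modulo \(r\) \emph{columns}. Every point with
\(v\ne h\) is hidden, and \(|I|\le\rho\) implies that
\begin{equation}\label{eq:pair}
   \text{two consecutive residues are never both hidden.}
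\end{equation}
The coefficient function \(u\) of \(\Phi_m\) is split. Replacing \(h(j)\),
\(v(j)\) and \(I\) by \((u-h)(d-j)\), \((u-v)(d-j)\) and \(d-I\) gives a
counterexample of index \(d-1-i\). We call this operation \emph{reflection}.

\subsection*{The case \(q=3\)}
Here \(|I|\le r\), so each column has at most one hidden point. By reflection
assume \(i\le d/2-1=r-2\). Then \(h\) vanishes on the columns of \(-1\) and
\(2\). Its only nonzero values on the columns of \(0\) and \(1\) are
\(h(0)=1\) and \(h(1)=-1\).

If \(\alpha\) were constant, both \(0\) and \(1\) would be hidden. The column
of \(2\) shows that \(\alpha\) agrees on two rows. So on one row \(Z\) it
differs from its value on the other two by some \(\gamma\ne0\). In the columns
of \(-1\) and \(2\), the point of \(Z\) is hidden. If \(j\in\{0,1\}\) lies
outside \(Z\), then the two visible points in its column must be \(j\) and the
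point of \(Z\), whence \(\gamma=-h(j)\). This cannot hold for both values of
\(j\), so \(Z\) contains \(0\) or \(1\). Choose \(r^*=\pm r\equiv1\pmod3\).
If \(0\in Z\), then \(1+r^*\) and \(2+r^*\) are hidden. If \(1\in Z\), then
\(-r^*\) and \(-1-r^*\) are hidden. Both contradict \eqref{eq:pair}.

\subsection*{The case \(m=35\), \(\rho=17\)}
The hypothesis on \(I\) depends only on \(\pm p\) modulo \(35\), so we may
use the multiplier \(18\). Assume \(i\le11\) by reflection. Multiplication by
\(U\) annihilates the split part, and \(\deg U=11\). Hence
\(U(x)P_i(x^{18})\in R\) has seven cyclically consecutive zero coefficients.
Now
\[
   \Phi_{35}(T)\equiv1-T+T^5-T^6+T^7-T^8+T^{10}-T^{11}\pmod{T^{12}},
\]
so \(P_i(x^{18})=C_0-x^{18}C_1\), where \(C_0\) and \(C_1\) are nonzero
initial parts of \(1-x^3-x^4+x^5\) and \(1-x^2-x^3+x^5\). The products
\(UC_0\) and \(x^{18}UC_1\) do not overlap. Let \(C\) be \(C_0\) or \(C_1\).
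If \(C=1\), then \(UC\) has nonzero terms in degrees \(0,4,11\). Otherwise it
has them in degrees \(0,5,12\), the last two with coefficients
\(\pm(C(1)-1)\ne0\). So there are at most six consecutive zeros, a
contradiction.

\section{Hidden points in the coefficient grid}\label{sec:grid}
Now let \(q\ge5\) and \((m,\rho)\ne(35,17)\). Since \(\rho<m-2r\), we may
enlarge \(I\) so that \(|I|=\rho\). Write \(\|z\|_n\) for the distance from
\(z\) to \(n\Z\), and put
\[
  \tau=m-2\rho,\qquad L=m-\rho=\frac{m+\tau}2,\qquad
  s=\|p\|_q,\qquad t=q-2s,\qquad s'=\|p\|_r,\qquad \sigma=\|p^{-1}\|_r,
\]
where the inverse is taken modulo \(r\). Both \(t\) and \(\tau\) are odd and
positive, and \(\tau\equiv\pm2p\pmod m\). Consequently
\begin{equation}\label{eq:tau}
   \tau\equiv\pm t\pmod{2q},\qquad\text{so}\qquad
   \tau=t\ \text{ or }\ \tau\ge2q-t .
\end{equation}
Also \(\sigma=1\) exactly when \(\tau\equiv\pm2\pmod r\).

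Choose \(1\le\ell\le(q-1)/2\), \(\eps=\pm1\) and \(k\) with
\(\ell r-kq=\eps\), and put \(w=q-\ell\). Then \(2\le k<r/2\) and \(w\ge3\).
The classical formula for binary cyclotomic polynomials, in the form given by
Lam and Leung \cite{LL}, can be written as
\[
  \eps T^{(\eps-1)/2}\Phi_m(T)
   =\sum_{x=0}^{r-k-1}\sum_{y=0}^{\ell-1}T^{xq+yr}
    -T^{\eps}\sum_{x=0}^{k-1}\sum_{y=0}^{w-1}T^{xq+yr}.
\]
If \(\eps=-1\), translate all residues by \(-1\) and negate \(u,h,v\).
Denote the residue \(xq+yr\) by \((x,y)\), so that \(v=\alpha(y)+\beta(x)\).
Call the columns \(0\le x<r-k\) \emph{left} and the other \(k\) columns
\emph{right}. Call the rows \(0\le y<\ell\) \emph{upper} and the other \(w\)
rows \emph{lower}. The nonzero values of \(h\) are
\begin{equation}\label{eq:h}
\begin{aligned}
  h(x,y)&=1 &&\text{if }0\le x<r-k,\ 0\le y<\ell,\ xq+yr<i+\eps/2,\\
  h(r-k+x,\ell+y)&=-1 &&\text{if }0\le x<k,\ 0\le y<w,\ xq+yr<i-\eps/2 .
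\end{aligned}
\end{equation}
The residues \((x,y)\) and \((r-k+x,\ell+y)\) differ by \(\eps\). The function
\(u\) is the indicator of the upper rows minus that of the right columns.
Reflection reverses the order within each of the four groups of lines.

\subsection*{Counting visible and hidden points}
Multiplication by \(p\) takes the visible points to an interval of \(L\)
residues. So each row has at least \(\lfloor L/q\rfloor\) visible points, and
each column has at least \((q-1)/2\). The step \(y\mapsto y+\nu\) becomes a
shift by \(\pm r\|\nu p\|_q\). Hence the columns in which rows \(y\) and
\(y+\nu\) are both visible include a progression modulo \(r\) with difference
\(\sigma\) and with
\[
   \kappa_\nu=\bigl\lfloor(L-r\|\nu p\|_q)/q\bigr\rfloor
\]
terms. In particular \(\kappa_1=\lfloor(tr+\tau)/(2q)\rfloor\). In the same
way, two adjacent columns are both visible in at least
\(\lfloor(L-qs')/r\rfloor\) rows.

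Suppose that \(\nu\in\{1,2\}\) and that \(\alpha\) differs on two rows \(y\)
and \(y+\nu\), both upper or both lower. Then \(h\) differs on these rows
wherever both are visible. By \eqref{eq:h}, the columns where it differs are
consecutive, and the outermost are at most \((\nu r-1)/q<r/2\) apart.
Therefore
\begin{equation}\label{eq:step}
   (\kappa_\nu-1)\sigma q\le\nu r-1,\qquad\text{and for lower rows also}\qquad
   (\kappa_\nu-1)\sigma\le k-1 .
\end{equation}

Next identify \(pI\) with an interval of \(\rho<m/2\) integers. A step
\(x\mapsto x+1\) between hidden points always changes the integer by the same
amount \(\pm qs'\), and a step \(y\mapsto y+1\) by the same amount \(\pm rs\).
Also \(\rho\le(q-1)r/2+s'\), since \(\rho\equiv\pm s'\pmod r\) and
\(\rho<qr/2\). We obtain two facts.
\begin{itemize}
\item[(H)] If \(X+1\) cyclically consecutive points of a row are hidden, then
\((Xq-1)s'<(q-1)r/2\). In particular \(Xq\le(q-1)r/2\).
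\item[(V)] A given set of \(Y+1\) consecutive rows is entirely hidden in at
most \(\max\bigl(0,\lceil(\rho-Yrs)/q\rceil\bigr)\) columns.
\end{itemize}

\subsection*{The row function}
We show that \(\alpha\) is constant, up to reflection.

\begin{lemma}\label{lem:adjacent}
If \(\alpha\) differs on two adjacent rows, both upper or both lower, then
either \(t=1\), or \(t=\tau=3\) and \(q\ge11\).
\end{lemma}
\begin{proof}
Suppose \(t\ge3\). By \eqref{eq:step},
\begin{equation}\label{eq:lambda}
   (tr+\tau)/2\le(\kappa_1+1)q-1\le(r-1)/\sigma+2q-1 .
\end{equation}
Let \(\sigma\ge2\). If \(\kappa_1\ge2\), then \(r>2q\) by \eqref{eq:step}, and
the right side of \eqref{eq:lambda} is less than \(3r/2\), which is absurd.
So \(tr+\tau<4q\). With \eqref{eq:tau} and \(r\ge q+2\), this gives
\(t=\tau=3\) and \(q\ge11\).

Let \(\sigma=1\), so that \(\tau\ge r-2\ge q\). Then \eqref{eq:lambda} gives
\(r<2q\), whence \(\kappa_1\le2\) and \(tr+\tau\le6q-2\). It follows that
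\(t=3\) and \(\tau<3r-2\), so \(\tau=r\pm2\). By \eqref{eq:tau},
\(\tau\ge2q-3\), and hence \(2q-5\le r\le(4q+1)/3\). This leaves only
\((q,r)=(5,7)\) with \(\tau\in\{5,9\}\), contrary to
\(\tau\equiv\pm3\pmod{10}\).
\end{proof}

\begin{lemma}\label{lem:lower}
The function \(\alpha\) is constant on the lower rows.
\end{lemma}
\begin{proof}
Suppose not, and put \(\alpha_y=\alpha(\ell+y)\) for \(0\le y<w\). In each
column, \(h\) is nondecreasing along the lower rows. Thus
\(\alpha_y\le\alpha_{y+\nu}\) whenever \(\kappa_\nu\ge1\). By
Lemma~\ref{lem:adjacent} and \eqref{eq:tau} there are two cases.

\smallskip\noindent\textit{(a) Suppose \(t=1\) and \(\tau\ge2q-1\).}
Then \(\kappa_1\ge1\), so \(\alpha_y\) is monotone. We can find three
consecutive lower rows such that \(\alpha\) on an outer one, \(Z\), differs
from \(\alpha\) on both others. The row \(Z\) has at least
\(\lfloor L/q\rfloor\ge(r+1)/2\) visible points. In the column of such a
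point, either \(h\) is not constant on the three rows, or the other two rows
are hidden. The first happens in at most
\(\min(k,\lceil2r/q\rceil)\le(2r+1)/5\) columns; use the first entry of the
minimum for \(q=5\) and the second for \(q\ge7\). Since
\(\rho-rs=(r-\tau)/2\), (V) shows that the second happens in at most
\((r-1)/(2q)\le(r-1)/10\) columns. The total is less than \((r+1)/2\), a
contradiction.

\smallskip\noindent\textit{(b) Suppose \(t=\tau=1\), or \(t=\tau=3\) and
\(q\ge11\).}
Then \(\sigma\ge2\) and \(\|2p\|_q=\tau\). If \(\alpha_y\ne\alpha_{y+2}\),
then \eqref{eq:step} gives \((\kappa_2-1)q\le r-1\). Hence
\(L-\tau r\le r+2q-2\), that is,
\[
   (q-2\tau-2)r+\tau\le4q-4 .
\]
As \(r\ge q+2\), this forces \(q=5\), \(\tau=1\) and \(r\le13\). The value
\(r=7\) has been excluded. For \(r=11\) and \(13\), the pair \((\kappa_2,k)\)
is \((3,2)\) and \((4,5)\), contrary to the second inequality in
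\eqref{eq:step}. So \(\alpha_y=\alpha_{y+2}\) throughout.

If \(\kappa_1\ge1\), monotonicity now makes \(\alpha_y\) constant. Otherwise
\(\tau=1\) and \(r<2q-1\), so \(q\ge11\) or \((q,r)=(7,11)\). In both cases
\(w\ge5\). Moreover \(\|3p\|_q=(q-3)/2\), so \(\kappa_3\ge1\). Thus
\(\alpha_0\le\alpha_3=\alpha_1\le\alpha_4=\alpha_0\), and \(\alpha_y\) is
again constant.
\end{proof}

Normalize \(\alpha\) to be \(0\) on the lower rows. Call a left column
\emph{exceptional} if all its lower points are hidden. On every other left
column \(\beta=0\). A column has at most \((q+1)/2\) hidden points, so by (V)
the existence of an exceptional column implies
\begin{equation}\label{eq:exc}
   \ell=(q-1)/2,\qquad s=1,\qquad \tau\ge t=q-2\ge3 .
\end{equation}

\begin{lemma}\label{lem:upper}
On the upper rows, \(\alpha\) is identically \(0\) or identically \(1\).
\end{lemma}
\begin{proof}
If there is an exceptional column, then \eqref{eq:exc} and
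Lemma~\ref{lem:adjacent} show that \(\alpha\) is constant on the upper rows.
Since \(\kappa_1\ge1\), rows \(\ell-1\) and \(\ell\) are both visible in some
column. By \eqref{eq:h} the constant is \(0\) or \(1\).

Assume that no column is exceptional. Every upper row has a visible left
point, by (H) and \((r-k-1)q=wr+\eps-q>(q-1)r/2\). Hence
\(A_y=\alpha(y)\in\{0,1\}\) for \(0\le y<\ell\). Any visible point of a right
column then shows that \(B_x=-\beta(r-k+x)\in\{0,1\}\) for \(0\le x<k\).
We claim that
\begin{align}
  A_y=B_x=0&\ \Longrightarrow\ xq+yr\ge i,\label{eq:c0}\\
  A_y=B_x=1&\ \Longrightarrow\ xq+yr+(q-2\ell)r+\eps\le i.\label{eq:c1}
\end{align}
If \eqref{eq:c0} failed, the consecutive residues \((x,y)\) and
\((r-k+x,\ell+y)\) would both have \(v=0\ne h\), contrary to \eqref{eq:pair}.
Reflection replaces \(A_y\), \(B_x\) and \(i\) by \(1-A_{\ell-1-y}\),
\(1-B_{k-1-x}\) and \(d-1-i\), and turns \eqref{eq:c0} into \eqref{eq:c1}.

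Suppose that \(A\) is not constant. If \(B\) is identically \(0\), then
\(i\le(\ell-1)r\) by \eqref{eq:c0}. In a row with \(A_y=1\), all points outside
the support of \(h\) are hidden. They form a run with
\(Xq\ge qr-i-2q>(q-1)r/2\), contrary to (H). By reflection, \(B\) is not
identically \(1\) either.

Take adjacent \(y,y'\) and adjacent \(x,x'\) with \(A_y=B_x=0\) and
\(A_{y'}=B_{x'}=1\). By \eqref{eq:c0} and \eqref{eq:c1},
\[
   (q-2\ell)r+\eps\le(x-x')q+(y-y')r .
\]
This forces \(x=x'+1\), \(y=y'+1\) and \(\ell=(q-1)/2\). Thus both \(A\) and
\(B\) have the form \((1,\dots,1,0,\dots,0)\), and \(r\equiv\pm2\pmod q\).

The upper right points with \(A_y\ne B_x\) are hidden, so some row has a
hidden run with \(X+1\ge k/2\). On the two columns where \(B\) drops, \(h\)
differs in at most one row. They are therefore both visible in at most one
row, and \(L-qs'<2r\). Together with \(L\ge(q+1)r/2-s'\) and (H), this gives
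\begin{equation}\label{eq:sprime}
   (q+1)s'>(q-3)r/2,\qquad (Xq-1)s'<(q-1)r/2 .
\end{equation}
Hence \((Xq-1)(q-3)<q^2-1\). For \(q\ge7\) this yields \(X\le1\) and
\(k\le4\). But \(kq=(q-1)r/2-\eps\) gives \(k\ge6\) for \(q\ge11\), and
\(k\ge8\) for \(q=7\), where \(r\ge19\). For \(q=5\) we get \(X\le2\) and
\(k\le6\), so \(r\in\{7,13\}\). If \(r=13\), then \(k=5\) and \(X=2\), and
\eqref{eq:sprime} demands both \(s'\ge3\) and \(s'\le2\).

If \(r=7\), then \(k=3\), \(\eps=-1\), \(A=(1,0)\) and \(s'\in\{2,3\}\). By
reflection assume \(B=(1,1,0)\). Then \(i\ge11\) by \eqref{eq:c1}, and the
points \((4,1)\), \((5,1)\), \((0,1)\) are hidden. Up to sign and translation,
their multiples by \(p\) are \(0,5s',15s'\) modulo \(35\). An interval
containing these has at least \(16\) residues. As \(\rho\ne17\), we get
\(\rho=16\) and \(t=\tau=3\), contrary to Lemma~\ref{lem:adjacent}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:split}]
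By Lemma~\ref{lem:upper} and reflection we may assume \(\alpha=0\). Call a
column \emph{full} if \(\beta\ne0\) on it. In a full column the zeros of \(h\)
are hidden, so at least \((q-1)/2\) of its points lie in the support of \(h\).
In any other column the support of \(h\) is hidden.

Let \(0\le x<k\) and \(xq<i\). The consecutive residues \((x,0)\) and
\((r-k+x,\ell)\) lie in the support, so one of the columns \(x\) and
\(r-k+x\) is full. By \eqref{eq:h}, \(xq+(q-3)r/2\le i\), and hence
\((x+1)q<i\). By induction from \(x=0\), one of these two columns is full for
every \(x<k\), and
\begin{equation}\label{eq:ibig}
   (k-1)q+(q-3)r/2\le i .
\end{equation}

Suppose first that no left column is full. Then all right columns are full,
and the last of them gives \((k-1)q+(q-3)r/2<i-\eps/2\). Let \(n_0\) be the
number of support points in row \(0\). These points and the \(k\) right points
of that row form a cyclic hidden run, with \(X=k+n_0-1\). The run is not the
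whole row, so \(n_0q>i+\eps/2\). Since \(k\ge2\),
\[
   Xq>(2k-2)q+\eps+\frac{(q-3)r}2\ge\ell r+\frac{(q-3)r}2\ge\frac{(q-1)r}2,
\]
contrary to (H).

Suppose next that some left column is full. Every full left column is
exceptional, so \eqref{eq:exc} holds. Put
\(z=\rho-\ell r=(r-\tau)/2\le(r-3)/2\). By (V), at most \(\lceil z/q\rceil\)
left columns are full, and at most \(\lceil(z+r)/q\rceil\) columns have all
their upper points hidden. Let \(x<k\) be a left column that is not full.
Then column \(r-k+x\) is full, so its upper points are hidden. If \(x<k-1\),
the upper points of column \(x\) lie in the support by \eqref{eq:ibig}, so
they are hidden too. Therefore
\begin{equation}\label{eq:last}
   2\bigl(k-\lceil z/q\rceil\bigr)-1\le\lceil(z+r)/q\rceil .
\end{equation}
Multiply by \(q\), and use \(2kq\ge(q-1)r-2\) and
\(q\lceil n/q\rceil\le n+q-1\). The result is \((2q-7)r\le8q-11\), which holds
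only for \((q,r)=(5,7)\). There \(k=3\) and \(z\le2\), so \eqref{eq:last}
gives \(3\le2\). This contradiction completes the proof.
\end{proof}

\end{document}
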